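\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\title[Zero-range process in random environment]{A short proof of the scaling
limits of the zero-range process in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gon\c{c}alves and Jara showed that a zero-range process whose symmetric,
uniformly elliptic jump rates homogenize has a nonlinear heat equation as its
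hydrodynamic limit, and that its equilibrium fluctuations are of
Ornstein-Uhlenbeck type.

We give a short, self-contained proof of both theorems, under the same
hypotheses and in every dimension. An exact identity for the occupation of one
site takes the place of the one-block estimate, the two-blocks estimate and the
equivalence of ensembles. No tightness argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

Put a conductance on each bond of a large discrete torus, and distribute
particles over its sites. A site holding $k$ particles sends one of them across
an adjacent bond at rate $g(k)$ times the conductance of that bond. The
conductances are frozen and may oscillate at the scale of the lattice, as a
sample of a stationary random field does. The resulting Markov chain is the
zero-range process in a symmetric random environment.

Gon\c{c}alves and Jara \cite{GJ} obtained two scaling limits for this system.
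The density of particles converges to the solution of
$\partial_t\rho=\nabla\cdot\mc A\nabla\phi(\rho)$, and its fluctuations in
equilibrium converge to a generalized Ornstein-Uhlenbeck process. Two averages
are involved. The first turns the conductances into the matrix $\mc A$, and is
handled in \cite{GJ} by correcting the test functions through a resolvent
equation. We keep this idea. The second turns $g$ into $\phi$, and it is the
long part of the proof.

For the hydrodynamic limit, \cite{GJ} follows the entropy method of \cite{GPV}
and quotes the replacement lemma from \cite[Chapter 5]{KL}. That lemma rests on
the one-block and two-blocks estimates and on the equivalence of ensembles. For
the fluctuations, \cite{GJ} adapts Chang's proof \cite{Cha} of the
Boltzmann-Gibbs principle of \cite{BR}, which again uses the equivalence of
ensembles. Its estimate of the quadratic variation is given for $d\ge2$ and
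needs a H\"older regularity theorem when $d=2$. The results were carried over to
percolation clusters in \cite{Fag}, \cite{GJ2}.

Block estimates are still the standard route even without an environment; see
the recent notes \cite{Set}. The $H_{-1}$ method of Chang and Yau \cite{CY},
applied to a zero-range process in \cite{Jar}, removes the two-blocks estimate
but keeps the one-block estimate. The method of Marahrens, Menegaki and Mouhot
\cite{MMM} removes both and gives a rate of convergence. Their theorem concerns
translation invariant rates in dimension $d\le2$, smooth positive profiles and
initial laws close to a local equilibrium, so it does not cover the present
setting.

Our proof starts from an identity. For each density $r$ there is a function
$h_r$, bounded above and below by positive constants, such that for any two
sites $x$, $y$,
\[
\eta(x)-r=h_r(\eta(x))\,\big[g(\eta(y))-\phi(r)\big]+J_{x,y}(\eta).
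\]
The remainder $J_{x,y}$ is controlled by the cost of moving a single particle
from $x$ to $y$. Average over $y$ near $x$, call $F$ the average of the bracket,
and multiply by $F$. This shows that $(\eta(x)-r)F$ dominates a multiple of
$F^2$ in the mean, up to a small error. When $r$ is the solution of the
hydrodynamic equation, the conservation law shows that the space-time integral
of the same product is asymptotically non-positive. Hence $F$ vanishes, and the
hydrodynamic limit follows. In equilibrium, the same identity gives the
Boltzmann-Gibbs principle once $h_r$ is replaced by its mean $1/\phi'(r)$. A
martingale of product form then yields the characteristic functions of the
fluctuation field, with no quadratic variation to compute.

The tools have the following origins. The function $h_r$ is a Stein kernel
\cite{Ste}; it solves the Stein equation of a birth and death chain, as in
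\cite{BX}. The use of entropy production comes from \cite{GPV}. Hermon and Salez
\cite{HS} observed that inequalities between one-particle Dirichlet forms lift
to the zero-range process. The sign computation is Oleinik's proof of uniqueness
for nonlinear diffusions (see \cite[Chapter 5]{Vaz}), and running a uniqueness
proof on the particle system is the idea of \cite{CY}. A Boltzmann-Gibbs
principle for polynomials was derived from an algebraic decomposition in
\cite{GJS}. Our variance bound for time integrals is that of \cite{KV}, and
exponential martingales are a classical way to identify Ornstein-Uhlenbeck
processes \cite{HoS}. What we have not found elsewhere is the use of the Stein
kernel, and of its positivity in particular, instead of the replacement lemma.

Section \ref{s:res} states the two theorems, which contain Theorems 2.4, 2.6 and
2.8 of \cite{GJ}. Section \ref{s:hyd} proves the hydrodynamic limit. Section
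\ref{s:flu} derives the fluctuations from the Boltzmann-Gibbs principle for $g$,
which is proved in Section \ref{s:bg}. We do not treat the extension of this
principle to general local functions given in \cite{GJ}, as neither theorem
needs it. The Appendix proves the routine estimates used along the way.

\section{Notations and results}\label{s:res}

\subsection{The zero-range process}
Let $d\ge1$, let $U^d$ be the torus $\bb R^d/2\bb Z^d$, and let
$\bb T_N^d\subset U^d$ be the lattice of mesh $1/N$. A configuration is a map
$\eta:\bb T_N^d\to\bb N_0$, and $\delta_x$ is the configuration with a single
particle at $x$. We are given rates $p_N(x,y)=p_N(y,x)\ge0$, which vanish unless
$x$ and $y$ are neighbors, and a function $g$ such that
\begin{equation}\label{growth}
c_0^{-1}k\le g(k)\le c_0k,\qquad k\in\bb N_0,
\end{equation}
for some $c_0>0$. The process $\{\eta_t;\,t\in[0,T]\}$ has generator
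\[
\mc L_NF(\eta)=\sum_{x,y}p_N(x,y)\,g(\eta(x))
\big[F(\eta-\delta_x+\delta_y)-F(\eta)\big].
\]
Given the number of particles, it is a finite Markov chain. We write $\bb E_\mu$
for the expectation when $\eta_0$ has law $\mu$, and $E_\mu$ for the integral
with respect to $\mu$.

For $\alpha\ge0$, consider the probability on $\bb N_0$ proportional to
$\alpha^k/(g(1)\cdots g(k))$. It has all exponential moments, and it gives $g$
the mean $\alpha$. Its own mean is a smooth function of $\alpha$ that increases
from $0$ to $\infty$, with derivative equal to the variance divided by $\alpha$
(and to $1/g(1)$ at $\alpha=0$). Let $\phi$ be the inverse function. Denote by
$q_r$ the law with $\alpha=\phi(r)$, which has mean $r$, and by $\chi(r)$ its
variance. Thus $\phi$ is smooth, $\phi'>0$ on $[0,\infty)$, and
\begin{equation}\label{shift}
g(k+1)\,q_r(k+1)=\phi(r)\,q_r(k),\qquad \phi'(r)\chi(r)=\phi(r).
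\end{equation}
By \eqref{shift}, the product measure $\nu_r$ with marginals $q_r$ is
reversible, and its Dirichlet form $\mc D_r(F)=-E_{\nu_r}[F\mc L_NF]$ is
\begin{equation}\label{dirichlet}
\mc D_r(F)=\frac{\phi(r)}2\sum_{x,y}p_N(x,y)\,
E_{\nu_r}\big[(F(\eta+\delta_x)-F(\eta+\delta_y))^2\big].
\end{equation}

\subsection{The random environment}
Let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ be the inner product and the norm of
$L^2=L^2(U^d)$. We regard a function on $\bb T_N^d$, such as $\eta$ or
$g(\eta)$, as an element of $L^2$ which is constant on the cell of side $1/N$
centered at each site. Let $P_N$ be the orthogonal projection that averages over
cells. Operators on lattice functions are extended to $L^2$ by applying $P_N$
first. The generator of one particle is
\[
L_NG(x)=\sum_yp_N(x,y)\,[G(y)-G(x)].
\]

Let $\mc A$ be a symmetric, bounded and uniformly positive definite matrix,
which may depend measurably on the position. Let $L=\nabla\cdot\mc A\nabla$ be
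the self-adjoint operator associated with the form
$\int\nabla G\cdot\mc A\nabla G$ on the Sobolev space $\mc H_1(U^d)$, and let
$D(L)$ be its domain. By Rellich's theorem $L$ has compact resolvent. Hence
$L^2$ has an orthonormal basis $\{e_j\}$ with $Le_j=-\gamma_je_j$ and
$0\le\gamma_j\uparrow\infty$.

The hypothesis on the environment is that of \cite{GJ}. The two modes of
convergence in it are recalled in Appendix \ref{a:conv}.

\begin{definition}\label{d:hom}
The rates $p_N$ \emph{admit homogenization} with matrix $\mc A$ if there are
$\epsilon_0,\lambda>0$ with the following properties.
\begin{itemize}
\item[i)] For all neighbors $x,y$, we have
$\epsilon_0N^2\le p_N(x,y)\le\epsilon_0^{-1}N^2$.
\item[ii)] Every smooth $f$ is the strong limit in $\mc H_{-1,N}$ of a sequence
$f_N$ such that $(\lambda-L_N)^{-1}f_N\to(\lambda-L)^{-1}f$ weakly in
$\mc H_{1,N}$.
\end{itemize}
\end{definition}

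Almost every sample of a stationary, ergodic, uniformly elliptic field of
conductances, multiplied by $N^2$, has this property with a constant
deterministic matrix (see \cite{PR} and \cite[Section 2.2]{GJ}). This fact only
supplies examples. The theorems below concern a fixed sequence $p_N$, and their
proofs do not use it.

\subsection{Hydrodynamic limit}
Let $\pi_t^N$ be the empirical measure, given by
$\pi_t^N(G)=N^{-d}\sum_x\eta_t(x)G(x)$. Initial laws $\mu_N$ are
\emph{associated} to a bounded profile $\rho_0\ge0$ if
$\pi_0^N(G)\to\ip{\rho_0}{G}$ in probability for all continuous $G$. We write
$H(\mu|\nu)$ for the relative entropy, and $\mu\preceq\nu$ if there is a
coupling $(\eta,\eta')$ of $\mu$ and $\nu$ with $\eta\le\eta'$ at every site.

\begin{definition}
A \emph{weak solution} of
\begin{equation}\label{pde}
\partial_t\rho=\nabla\cdot\mc A\nabla\phi(\rho),\qquad\rho(0,\cdot)=\rho_0,
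\end{equation}
is a bounded measurable function $\rho\ge0$ on $[0,T]\times U^d$ such that
\begin{equation}\label{weak}
\ip{\rho_t}{G}=\ip{\rho_0}{G}+\int_0^t\ip{\phi(\rho_s)}{LG}\,ds
\qquad\text{for all }t\le T,\ G\in D(L).
\end{equation}
\end{definition}

For constant $\mc A$, approximation by trigonometric polynomials shows that this
is equivalent to the usual formulation with test functions of class $C^{1,2}$.

\begin{theorem}\label{t:hyd}
Let $g$ be non-decreasing and satisfy \eqref{growth}, and let $p_N$ admit
homogenization with matrix $\mc A$. Let $\mu_N$ be associated to a bounded
profile $\rho_0$, and suppose that for some $K_0,\bar\rho>0$ and all large $N$,
\[
H(\mu_N|\nu_{\bar\rho})\le K_0N^d,\qquad\mu_N\preceq\nu_{\bar\rho}.
\]
Then \eqref{pde} has exactly one weak solution $\rho$, and for every continuous
$G$,
\[
\lim_{N\to\infty}\bb E_{\mu_N}\Big[\sup_{t\le T}
\big|\pi_t^N(G)-\ip{\rho_t}{G}\big|^2\Big]=0.
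\]
\end{theorem}

In particular, $\pi_t^N$ converges in probability to $\rho(t,u)du$, both at each
fixed time and in the Skorokhod space of measure-valued paths.

\subsection{Equilibrium fluctuations}
Fix a constant density $\rho>0$ and start the process from $\nu_\rho$. The
density fluctuation field is
\[
\mc Y_t^N(G)=N^{-d/2}\sum_xG(x)\,(\eta_t(x)-\rho).
\]
Put $S_t=e^{t\phi'(\rho)L}$, and let $\mc Y$ be the centered Gaussian process
with covariance
\begin{equation}\label{cov}
E[\mc Y_t(G)\mc Y_s(H)]=\chi(\rho)\,\ip{S_{|t-s|}G}{H}.
\end{equation}

\begin{theorem}\label{t:flu}
Let $g$ satisfy \eqref{growth}, and let $p_N$ admit homogenization with matrix
$\mc A$. For all $t_1,\dots,t_k\in[0,T]$ and all continuous $G_1,\dots,G_k$,
\[
\big(\mc Y^N_{t_1}(G_1),\dots,\mc Y^N_{t_k}(G_k)\big)\longrightarrow
\big(\mc Y_{t_1}(G_1),\dots,\mc Y_{t_k}(G_k)\big)
\quad\text{in distribution.}
\]
\end{theorem}

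\begin{remark}
The limit $\mc Y$ is the stationary generalized Ornstein-Uhlenbeck process with
drift $\phi'(\rho)L$ whose martingale part has quadratic variation
$2t\phi(\rho)\int\nabla G\cdot\mc A\nabla G$. The factor $2$ is missing from the
martingale problem displayed in \cite[Proposition 4.1]{GJ}. It is forced by
stationarity and \eqref{shift}.
\end{remark}

\section{Proof of Theorem \ref{t:hyd}}\label{s:hyd}

Let $\rho$ be any weak solution; Lemma \ref{l:exist} provides one. We shall show
that $\pi^N$ converges to it, which also proves uniqueness. Write
$\bb E=\bb E_{\mu_N}$ and
\[
v_t=\eta_t-\rho_t,\qquad w_t=g(\eta_t)-\phi(\rho_t).
\]
The plan is to bound the pairing of $v$ with a local average of $w$, from below
by the one-site identity and from above by the conservation law. We use the
notation
\[
\iip{v}{w}=\bb E\int_0^T\ip{v_t}{w_t}\,dt,\qquad\tn{v}^2=\iip{v}{v}.
\]
By Lemma \ref{l:mom},
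\begin{equation}\label{moments}
\sup_{t,x}\bb E\big[\eta_t(x)^4\big]\le C,\qquad
\bb E\sup_{t\le T}\|\eta_t\|^2\le C.
\end{equation}

Local averages are taken with the resolvents
\[
K_N=(1-\eps L_N)^{-1},\qquad K=(1-\eps L)^{-1},\qquad\eps>0.
\]
Throughout the paper, the constants $c,C>0$ depend neither on $N$ nor on $\eps$.
Since $K_N=\int_0^\infty e^{-s}e^{\eps sL_N}ds$, the matrix $K_N(x,y)$ is
symmetric and stochastic. By Lemma \ref{l:res}, for fixed $\eps$ and
$N\to\infty$,
\begin{equation}\label{kernel}
\|K_N-K\|_{L^2\to L^2}\to0,\qquad\kappa_N:=\max_{x,y}K_N(x,y)\to0.
\end{equation}
On lattice functions the spectral theorem gives $1-K_N\le-\eps L_N$, that is,
\[
\sum_{x,y}K_N(x,y)(f(x)-f(y))^2\le\eps\sum_{x,y}p_N(x,y)(f(x)-f(y))^2.
\]
As in \cite{HS}, we take $f(x)=F(\eta+\delta_x)$ and integrate in $\eta$. By
\eqref{dirichlet},
\begin{equation}\label{move}
\phi(r)\sum_{x,y}K_N(x,y)\,
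E_{\nu_r}\big[(F(\eta+\delta_x)-F(\eta+\delta_y))^2\big]\le2\eps\,\mc D_r(F).
\end{equation}

We now construct the Stein kernel. Monotonicity of $g$ is not used here.

\begin{lemma}\label{l:stein}
For each $b>0$ there are $c,C>0$ and functions $h_r:\bb N_0\to[c,C]$,
$r\in[0,b]$, such that
\begin{equation}\label{stein}
k-r=g(k)\,h_r(k-1)-\phi(r)\,h_r(k),\qquad k\in\bb N_0,
\end{equation}
where the first term on the right is zero for $k=0$.
\end{lemma}

\begin{proof}
Define
\[
h_r(k)=\sum_{j\ge1}\frac{(k+j-r)\,\phi(r)^{j-1}}{g(k+1)\cdots g(k+j)}.
\]
By \eqref{growth}, the $j$-th term is at most
$(1+b)c_0(c_0\phi(b))^{j-1}/(j-1)!$ in absolute value. So $h_r(k)$ is uniformly
bounded, and continuous in $r$.

For $r=0$ we get $h_0(k)=(k+1)/g(k+1)>0$, and \eqref{stein} is clear. For $r>0$,
\[
\phi(r)\,q_r(k)\,h_r(k)=\sum_{i>k}(i-r)\,q_r(i),
\]
and the sum over all $i\ge0$ is zero. Subtracting consecutive sums and using
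\eqref{shift} gives \eqref{stein}. The terms change sign once, from negative to
positive, so $h_r(k)>0$.

If $k\ge2b$, all terms of the series defining $h_r(k)$ are non-negative and the
first is at least $1/(2c_0)$. For the finitely many other $k$, the lower bound
follows from positivity and continuity on $[0,b]$.
\end{proof}

Adding and subtracting $g(\eta(y))h_r(\eta(x))$ in \eqref{stein}, we obtain the
identity announced in the Introduction:
\begin{equation}\label{identity}
\begin{split}
\eta(x)-r&=h_r(\eta(x))\,\big[g(\eta(y))-\phi(r)\big]+J_{x,y},\\
J_{x,y}&=g(\eta(x))\,h_r(\eta(x)-1)-g(\eta(y))\,h_r(\eta(x)).
\end{split}
\end{equation}
For a law $\mu$ on configurations, put
$m_x(\xi)=g(\xi(x)+1)\,\mu(\xi+\delta_x)$. Substitute $\eta=\xi+\delta_x$ in the
first term of $J_{x,y}$ and $\eta=\xi+\delta_y$ in the second. For $x\ne y$ this
gives
\begin{equation}\label{parts}
E_\mu[J_{x,y}F]=\sum_\xi h_r(\xi(x))
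\big[m_x(\xi)F(\xi+\delta_x)-m_y(\xi)F(\xi+\delta_y)\big].
\end{equation}

The next lemma is the lower bound.

\begin{lemma}\label{l:lower}
Let $F_t=K_Ng(\eta_t)-\phi(\rho_t)$. Then
\[
\iip{v}{F}\ge c\,\tn{F}^2-C(\sqrt\eps+\kappa_N).
\]
\end{lemma}

\begin{proof}
Fix $t\le T$ and $u\in U^d$. Let $x$ be the site whose cell contains $u$, let
$r=\rho(t,u)$, and let $\mu$ be the law of $\eta_t$. Put
\[
F(\eta)=\sum_yK_N(x,y)g(\eta(y))-\phi(r),\qquad
D_t(x,y)^2=\sum_\xi\Big(\sqrt{m_x(\xi)}-\sqrt{m_y(\xi)}\Big)^2,
\]
so that $F(\eta_t)=F_t(u)$. Use Lemma \ref{l:stein} with any $b>\sup\rho$.
Multiplying \eqref{identity} by $K_N(x,y)F$ and summing over $y$, we get
\begin{equation}\label{square}
(\eta(x)-r)F\ge cF^2+\sum_yK_N(x,y)J_{x,y}F.
\end{equation}
By \eqref{moments}, the term $y=x$ has expectation $O(\kappa_N)$.

For $y\ne x$ we use \eqref{parts}. For $z\in\{x,y\}$ we have
$0\le F(\xi+\delta_z)-F(\xi)\le\kappa_Ng(\xi(z)+1)$. Replacing $F(\xi+\delta_z)$
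by $F(\xi)$ in \eqref{parts} therefore costs at most
$C\kappa_NE_\mu[g(\eta(z))^2]\le C\kappa_N$. Factor $m_x-m_y$ as a difference of
squares. The Cauchy-Schwarz inequality gives
\[
\big|E_\mu[J_{x,y}F]\big|\le C\kappa_N
+CD_t(x,y)\Big(\sum_\xi F(\xi)^2\,[m_x(\xi)+m_y(\xi)]\Big)^{1/2}.
\]
The last factor is bounded: by monotonicity of $g$, H\"older's inequality and
\eqref{moments},
\[
\sum_\xi F(\xi)^2m_z(\xi)\le
E_\mu\Big[g(\eta(z))\big(K_Ng(\eta)(x)+\phi(r)\big)^2\Big]\le C.
\]
Taking expectations in \eqref{square} and integrating in $(t,u)$, we arrive at
\[
\iip{v}{F}\ge c\,\tn{F}^2-C\kappa_N
-C\int_0^TN^{-d}\sum_{x,y}K_N(x,y)D_t(x,y)\,dt.
\]

Let $f_t=d\mu/d\nu_{\bar\rho}$. By \eqref{shift},
$m_x(\xi)=\phi(\bar\rho)\,\nu_{\bar\rho}(\xi)f_t(\xi+\delta_x)$. Hence
\eqref{move} and the entropy bound of Lemma \ref{l:ent} yield
\[
\int_0^TN^{-d}\sum_{x,y}K_N(x,y)D_t(x,y)^2\,dt
\le2\eps N^{-d}\int_0^T\mc D_{\bar\rho}(\sqrt{f_t})\,dt\le C\eps.
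\]
Since $N^{-d}\sum_{x,y}K_N(x,y)=2^d$, one more application of the Cauchy-Schwarz
inequality ends the proof.
\end{proof}

For the upper bound we use the corrected test functions of \cite{GJ}. For
$G\in D(L)$ let $G_N=(1-L_N)^{-1}(1-L)G$. Then $L_NG_N=G_N-P_N(1-L)G$, so
\eqref{kernel} with $\eps=1$ gives
\begin{equation}\label{corrected}
G_N\to G,\qquad L_NG_N\to LG\qquad\text{in }L^2.
\end{equation}

\begin{lemma}\label{l:cons}
For $G\in D(L)$, let $R_t(G)=\ip{v_t}{G}-\int_0^t\ip{w_s}{LG}\,ds$. Then
$\bb E\sup_{t\le T}R_t(G)^2\to0$.
\end{lemma}

\begin{proof}
The martingale $M_t=\ip{\eta_t-\eta_0}{G_N}-\int_0^t\ip{g(\eta_s)}{L_NG_N}\,ds$
satisfies
\begin{align*}
\bb E M_T^2&=N^{-2d}\int_0^T\sum_{x,y}p_N(x,y)\,\bb E[g(\eta_s(x))]\,
(G_N(y)-G_N(x))^2\,ds\\
&\le CN^{-d}\ip{G_N}{-L_NG_N}\longrightarrow0.
\end{align*}
By \eqref{weak},
\[
R_t(G)=\ip{v_0}{G}+M_t+\ip{\eta_t-\eta_0}{G-G_N}
+\int_0^t\ip{g(\eta_s)}{L_NG_N-LG}\,ds.
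\]
The suprema of the last three terms vanish in mean square, by Doob's inequality,
\eqref{moments} and \eqref{corrected}. The first term tends to zero in
probability. For continuous $G$ this is the hypothesis on $\mu_N$, because
\begin{equation}\label{riemann}
|\pi^N_t(G)-\ip{\eta_t}{G}|\le\|\eta_t\|\,\big\|G|_{\bb T_N^d}-G\big\|,
\end{equation}
and it extends to $G\in L^2$ by \eqref{moments}. This term has bounded fourth
moment, so it also vanishes in mean square.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:hyd}]
For the eigenfunction $e_j$ we have
\begin{equation}\label{mode}
\ip{v_t}{e_j}=-\gamma_j\int_0^t\ip{w_s}{e_j}\,ds+R_t(e_j).
\end{equation}
Multiply by $\ip{w_t}{e_j}$ and integrate over $[0,T]$. The first term on the
right contributes $-\frac{\gamma_j}2(\int_0^T\ip{w_t}{e_j}dt)^2\le0$. By Lemma
\ref{l:cons}, it follows that
\[
\limsup_{N\to\infty}\bb E\int_0^T\ip{v_t}{e_j}\ip{w_t}{e_j}\,dt\le0.
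\]
Sum over $j$ with weights $(1+\eps\gamma_j)^{-1}$. The terms with $j\ge n$
contribute at most $(1+\eps\gamma_n)^{-1}\tn{v}\,\tn{w}$, which tends to zero as
$n\to\infty$, uniformly in $N$. Thus for each $\eps$,
\begin{equation}\label{upper}
\limsup_{N\to\infty}\iip{v}{Kw}\le0.
\end{equation}

Next, $F-Kw=(K_N-K)g(\eta)+(K-1)\phi(\rho)$, and $K\to1$ strongly as $\eps\to0$.
By \eqref{kernel}, $\tn{F-Kw}$ vanishes when $N\to\infty$ and then $\eps\to0$.
Lemma \ref{l:lower} gives
\[
c\,\tn{F}^2\le\iip{v}{Kw}+C\tn{F-Kw}+C(\sqrt\eps+\kappa_N).
\]
By \eqref{upper}, $\tn{F}$ vanishes in the same double limit, and so does
$\tn{Kw}$.

Since $|\ip{w_t}{e_j}|\le(1+\eps\gamma_j)\|Kw_t\|$, and the left side does not
depend on $\eps$, we conclude that $\bb E\int_0^T\ip{w_t}{e_j}^2dt\to0$. Now
\eqref{mode} shows that $\bb E\sup_t\ip{v_t}{e_j}^2\to0$ for each $j$. By
\eqref{moments}, the same holds with any $G\in L^2$ in place of $e_j$. Together
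with \eqref{riemann}, this proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{t:flu}}\label{s:flu}

In this section and the next, $\rho$ is a constant and
$\bb E=\bb E_{\nu_\rho}$. We write $\alpha=\phi(\rho)$, $a=\phi'(\rho)$ and
$\chi=\chi(\rho)=\alpha/a$. It is convenient to redefine
$\mc Y_t^N(G)=N^{d/2}\ip{\eta_t-\rho}{G}$, for all $G\in L^2$. For continuous
$G$, this changes the field by a centered variable of variance
$\chi\|G|_{\bb T_N^d}-P_NG\|^2\to0$. Set
\[
V(k)=g(k)-\alpha-a(k-\rho),\qquad\mc B_t^N(H)=N^{d/2}\ip{V(\eta_t)}{H}.
\]
Because $\nu_\rho$ is a product measure,
\begin{equation}\label{static}
\bb E\big[\mc Y_t^N(H)^2\big]+\bb E\big[\mc B_t^N(H)^2\big]\le C\|H\|^2.
\end{equation}
The following result is proved in Section \ref{s:bg}.

\begin{theorem}[Boltzmann-Gibbs principle]\label{t:bg}
For every $H\in L^1([0,T];L^2)$,
\[
\lim_{N\to\infty}\bb E\Big[\Big(\int_0^T\mc B_\tau^N(H_\tau)\,d\tau\Big)^2\Big]=0.
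\]
\end{theorem}

Let $\mc F_s=\sigma(\eta_\tau;\,\tau\le s)$. We compute the conditional
characteristic function of the field.

\begin{lemma}\label{l:char}
Let $0\le s<t\le T$ and $G\in L^2$, and put
$\sigma^2=\chi(\|G\|^2-\|S_{t-s}G\|^2)$. Then
\[
\lim_{N\to\infty}\bb E\,\Big|\bb E\big[e^{i\mc Y_t^N(G)}\,\big|\,\mc F_s\big]
-e^{i\mc Y_s^N(S_{t-s}G)-\sigma^2/2}\Big|=0.
\]
\end{lemma}

\begin{proof}
By \eqref{static} it suffices to treat a dense set of $G$, so let
$G=(1-L)^{-1}f$ with $f$ bounded. For $\tau\in[s,t]$ put
\[
G_\tau=S_{t-\tau}G,\qquad G_\tau^N=e^{a(t-\tau)L_N}(1-L_N)^{-1}f.
\]
The semigroup and the resolvent are stochastic matrices, so $G^N_\tau$ and
$L_NG^N_\tau$ are bounded by $2\|f\|_\infty$. By Lemma \ref{l:res}, in $L^2$ we
have $G_\tau^N\to G_\tau$ for $\tau\le t$ and $L_NG^N_\tau\to LG_\tau$ for
$\tau<t$.

Using the principal branch of the logarithm, define
\[
z_\tau(x)=1+iN^{-d/2}G_\tau^N(x),\qquad
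\Psi_\tau(\eta)=\prod_xz_\tau(x)^{\eta(x)-\rho}.
\]
A jump from $x$ to $y$ multiplies $\Psi_\tau$ by $z_\tau(y)/z_\tau(x)$, and
$\partial_\tau z_\tau=-aL_Nz_\tau$. Therefore
\[
\Gamma_\tau(\eta):=\frac{(\partial_\tau+\mc L_N)\Psi_\tau(\eta)}{\Psi_\tau(\eta)}
=\sum_x\big[\alpha+V(\eta(x))\big]\frac{L_Nz_\tau(x)}{z_\tau(x)}.
\]
Given the number of particles, the process
\[
M_\tau=\Psi_\tau(\eta_\tau)
\exp\Big(-\int_s^\tau\Gamma_{\tau'}(\eta_{\tau'})\,d\tau'\Big)
\]
is thus a martingale on $[s,t]$. Uniformly in $x$ and $\tau$,
\begin{align*}
\log z_\tau&=iN^{-d/2}G^N_\tau+O(N^{-d}),\\
L_Nz_\tau/z_\tau&=iN^{-d/2}L_NG^N_\tau+N^{-d}G^N_\tau L_NG^N_\tau+O(N^{-3d/2}).
\end{align*}
Both real parts are $O(N^{-d})$, so conservation of particles gives
$|M_\tau|\le\exp(C+C\ip{\eta_0}{1})$. By Jensen's inequality and the exponential
moments of $q_\rho$, this bound has second moment at most $C$. In particular,
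$M$ is a martingale without the conditioning.

The variables $\eta(x)-\rho$ and $V(\eta(x))$ are centered and independent over
$x$, and $\sum_xL_NG_\tau^N(x)=0$. The two expansions therefore give, with
errors of order $N^{-d/2}$ in $L^2(\nu_\rho)$,
\[
\log\Psi_\tau(\eta_\tau)\approx i\mc Y^N_\tau(G^N_\tau),\qquad
\Gamma_\tau(\eta_\tau)\approx i\mc B^N_\tau(L_NG^N_\tau)
+\alpha\ip{G^N_\tau}{L_NG^N_\tau}.
\]
By \eqref{static}, dominated convergence and Theorem \ref{t:bg},
\[
\int_s^t\Gamma_\tau(\eta_\tau)\,d\tau\longrightarrow
\alpha\int_s^t\ip{G_\tau}{LG_\tau}\,d\tau=-\frac{\sigma^2}2
\]
in probability. The equality holds because
$\partial_\tau\|G_\tau\|^2=-2a\ip{G_\tau}{LG_\tau}$. Consequently
\[
M_t-e^{i\mc Y^N_t(G)+\sigma^2/2}\qquad\text{and}\qquad
M_s-e^{i\mc Y^N_s(S_{t-s}G)}
\]
tend to zero in probability. Their second moments are bounded, so they tend to
zero in mean. The lemma now follows from $\bb E[M_t|\mc F_s]=M_s$.
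\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:flu}]
By \eqref{cov}, the variable $\mc Y_t(G)-\mc Y_s(S_{t-s}G)$ has variance
$\sigma^2$ and is independent of $\{\mc Y_\tau;\,\tau\le s\}$. So $\mc Y$
satisfies the relation of Lemma \ref{l:char} exactly. Apply this relation to
$\bb E\exp(i\sum_j\mc Y^N_{t_j}(G_j))$ and to its analogue for $\mc Y$,
conditioning successively from the latest time down to time zero. This reduces
the theorem to the convergence in law of $\mc Y_0^N(G)$ to $\mc Y_0(G)$ for
$G\in L^2$. For bounded $G$ that is Lindeberg's central limit theorem, and
\eqref{static} extends it to $L^2$.
\end{proof}

\section{Boltzmann-Gibbs principle}\label{s:bg}

We prove Theorem \ref{t:bg}. By \eqref{static}, density and stationarity, it is
enough to show that $\int_0^t\mc B^N_\tau(H)\,d\tau\to0$ in mean square when $H$
is bounded and does not depend on time. Write $H(x)$ for $P_NH(x)$, $h$ for
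$h_\rho$, and $E$ for $E_{\nu_\rho}$.

Multiply \eqref{stein} by $k$ and average with respect to $q_\rho$. By
\eqref{shift},
\[
\chi=\alpha E\big[(\eta(x)+1)h(\eta(x))\big]-\alpha E\big[\eta(x)h(\eta(x))\big]
=\alpha E[h(\eta(x))].
\]
Hence $\theta(x)=1-ah(\eta(x))$ is centered, as is
$\bar g(y)=g(\eta(y))-\alpha$. In this notation \eqref{identity} reads
\[
\bar g(y)-a(\eta(x)-\rho)=\theta(x)\bar g(y)-aJ_{x,y}.
\]
Multiply by $N^{-d/2}H(x)K_N(x,y)$ and sum over $x\ne y$. Since $K_N$ is
symmetric and stochastic, the result is $\mc B^N(H)=I_1+I_2-aW$, where
\begin{align*}
I_1&=N^{-d/2}\sum_x\Big\{\big[H(x)-K_NH(x)\big]\bar g(x)
+K_N(x,x)H(x)V(\eta(x))\Big\},\\
I_2&=N^{-d/2}\sum_{x\ne y}H(x)K_N(x,y)\,\theta(x)\bar g(y),\\
W&=N^{-d/2}\sum_{x\ne y}H(x)K_N(x,y)\,J_{x,y}.
\end{align*}

The first two terms are small at each fixed time. The summands of $I_1$ are
independent and centered, and those of $I_2$ are orthogonal for distinct
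unordered pairs $\{x,y\}$. Thus
\[
E[I_1^2]\le C\|H-K_NH\|^2+C\kappa_N^2,\qquad
E[I_2^2]\le CN^{-d}\sum_{x,y}K_N(x,y)^2\le C\kappa_N.
\]

The term $W$ is small after integration in time. For $\mu=\nu_\rho$ we have
$m_x=\alpha\nu_\rho$ at every site. For $F\in L^2(\nu_\rho)$, formula
\eqref{parts} becomes
\[
E[J_{x,y}F]=\alpha E\big[h(\eta(x))\,(F(\eta+\delta_x)-F(\eta+\delta_y))\big].
\]
The Cauchy-Schwarz inequality and \eqref{move} then give
\begin{equation}\label{hminus}
E[WF]^2\le C\eps\,\mc D_\rho(F).
\end{equation}
Take $F_s=\int_0^se^{\tau\mc L_N}W\,d\tau$. By reversibility
$E[F_s\,e^{s\mc L_N}W]\ge0$, and so
\[
\mc D_\rho(F_s)=E\big[F_s\,(W-e^{s\mc L_N}W)\big]\le E[WF_s].
\]
With \eqref{hminus} this yields $E[WF_s]\le C\eps$, and therefore
\[
\bb E\Big[\Big(\int_0^tW(\eta_\tau)\,d\tau\Big)^2\Big]
=2\int_0^tE[WF_s]\,ds\le C\eps.
\]

Combining the three bounds with \eqref{kernel}, we find
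\[
\limsup_{N\to\infty}\bb E\Big[\Big(\int_0^t\mc B^N_\tau(H)\,d\tau\Big)^2\Big]
\le C\|H-KH\|^2+C\eps.
\]
The right side vanishes as $\eps\to0$, which proves Theorem \ref{t:bg}.\qed

\appendix

\section{Two estimates for $\eta_t$}

Here we assume the hypotheses of Theorem \ref{t:hyd} and take $N$ large.

\subsection{Entropy production}
Let $f_t$ be the density of the law of $\eta_t$ with respect to
$\nu_{\bar\rho}$. The following bound goes back to \cite{GPV}.

\begin{lemma}\label{l:ent}
We have $4\int_0^T\mc D_{\bar\rho}(\sqrt{f_t})\,dt\le K_0N^d$.
\end{lemma}

\begin{proof}
Restrict $f_t$ to the finite set of configurations with $n$ particles. There
$\partial_tf_t=\mc L_Nf_t$, and for $t>0$ the function $f_t$ is positive or
identically zero. The inequality
$(p-q)(\log p-\log q)\ge4(\sqrt p-\sqrt q)^2$ gives, for this restriction,
\[
\frac d{dt}E_{\nu_{\bar\rho}}[f_t\log f_t]\le-4\mc D_{\bar\rho}(\sqrt{f_t}).
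\]
Integrate in $t$, sum over $n$, and use that the relative entropy at time $T$ is
non-negative.
\end{proof}

\subsection{Moments}

\begin{lemma}\label{l:mom}
The bounds \eqref{moments} hold.
\end{lemma}

\begin{proof}
Start from a coupling $\eta_0\le\eta_0'$ of $\mu_N$ and $\nu_{\bar\rho}$. Move a
particle from $x$ to $y$ in both copies at rate $p_N(x,y)g(\eta(x))$, and in
$\eta'$ alone at rate $p_N(x,y)[g(\eta'(x))-g(\eta(x))]$. This standard coupling
preserves the order. We may therefore assume that $\mu_N=\nu_{\bar\rho}$, and
then the first bound is clear.

For the second, let $X=(\|\eta\|^2-E_{\nu_{\bar\rho}}\|\eta\|^2)^6$. A sum of
$n$ centered i.i.d.\ variables with all moments finite has twelfth moment
$O(n^6)$, so $E_{\nu_{\bar\rho}}[X^2]\le CN^{-6d}$. The total jump rate $Q$
satisfies $E_{\nu_{\bar\rho}}[Q^2]\le CN^{2d+4}$. Each state visited during
$[0,T]$ is either $\eta_T$ or is left by a jump. Summing $X$ over these states,
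we get
\[
\bb E_{\nu_{\bar\rho}}\sup_{t\le T}X(\eta_t)
\le E_{\nu_{\bar\rho}}[X]+TE_{\nu_{\bar\rho}}[QX]\le CN^{2-2d}\le C.\qedhere
\]
\end{proof}

\section{Functional analysis on the lattice}

\subsection{Convergence in $\mc H_{1,N}$ and $\mc H_{-1,N}$}\label{a:conv}
We recall the definitions of \cite{GJ}. For a lattice function $f$, let
\[
\|f\|_{1,N}^2=\|f\|^2+N^{2-d}\sum_{x,y\text{ neighbors}}(f(x)-f(y))^2.
\]
Let $\mc T_Nf$ be its piecewise linear interpolation, for a fixed periodic
subdivision of the lattice cubes into simplices. A sequence $u_N$ converges to
$u$ \emph{weakly in $\mc H_{1,N}$} if $\mc T_Nu_N\to u$ weakly in
$\mc H_1(U^d)$. A sequence $f_N$ converges to $f$ \emph{strongly in
$\mc H_{-1,N}$} if $\ip{f_N}{u_N}\to\ip{f}{u}$ for every such sequence $u_N$.

Comparing norms on each cube gives
\[
\|\mc T_Nf\|_{\mc H_1}\le C\|f\|_{1,N},\qquad
\|\mc T_Nf-f\|\le CN^{-1}\|\mc T_Nf\|_{\mc H_1}.
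\]
Thus a sequence bounded in $\|\cdot\|_{1,N}$ has a subsequence that converges
weakly in $\mc H_{1,N}$. By Rellich's theorem, weak convergence in $\mc H_{1,N}$
implies strong convergence in $L^2$.

\subsection{Convergence of resolvents}

\begin{lemma}\label{l:res}
Let $p_N$ admit homogenization. If $\psi$ is continuous on $[0,\infty)$ and
vanishes at infinity, then $\psi(-L_N)P_N\to\psi(-L)$ in operator norm on $L^2$.
Moreover, \eqref{kernel} holds.
\end{lemma}

\begin{proof}
Let $R_N=(\lambda-L_N)^{-1}P_N$ and $R=(\lambda-L)^{-1}$, and let $b_N\to b$
weakly in $L^2$. The functions $u_N=R_Nb_N$ satisfy
$\ip{u_N}{(\lambda-L_N)u_N}=\ip{u_N}{b_N}$, so by ellipticity they are bounded
in $\|\cdot\|_{1,N}$. Let $u$ be their weak limit in $\mc H_{1,N}$ along a
subsequence. For smooth $f$, and $f_N$ as in Definition \ref{d:hom},
\[
\ip{f}{u}=\lim\ip{f_N}{u_N}=\lim\ip{R_Nf_N}{b_N}=\ip{Rf}{b}.
\]
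Hence $u=Rb$, and $R_Nb_N\to Rb$ in $L^2$. As $R$ is compact, $(R_N-R)b_N\to0$.
Every bounded sequence in $L^2$ has a weakly convergent subsequence, so
$R_N\to R$ in norm. The first claim follows, since $\psi(\gamma)$ is a uniform
limit of polynomials in $(\lambda+\gamma)^{-1}$ without constant term.

In particular $K_N\to K$ in norm. For any sites $y_N$, let $b_N$ be $N^{d/2}$
times the indicator of the cell of $y_N$. These unit vectors tend weakly to zero
and $K$ is compact, so $\max_xK_N(x,y_N)\le\|K_Nb_N\|\to0$.
\end{proof}

\subsection{Existence of a weak solution}
We use the classical finite-difference construction (compare \cite{Jar}).

\begin{lemma}\label{l:exist}
Under the hypotheses of Theorem \ref{t:hyd}, equation \eqref{pde} has a weak
solution.
\end{lemma}

\begin{proof}
Solve the ordinary differential equation
$\partial_t\rho_t^N=L_N\phi(\rho^N_t)$ with $\rho_0^N=P_N\rho_0$. By the maximum
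principle, $\rho^N$ takes values in $[0,\|\rho_0\|_\infty]$, where $\phi'\ge c$.
Hence $\partial_t\|\rho^N_t\|^2\le-2c\ip{\rho^N_t}{-L_N\rho^N_t}$. Since
$(1-K_N)^2\le-\eps L_N$ on lattice functions,
\[
\int_0^T\|\rho^N_t-K_N\rho^N_t\|^2\,dt\le C\eps.
\]
For fixed $\eps$, the paths $t\mapsto K_N\rho^N_t$ are uniformly Lipschitz in
$L^2$, because $K_NL_N$ has norm at most $1/\eps$. Their values lie in one
compact set, because the $K_N$ have finite rank and converge in norm. By the
Arzel\`a-Ascoli theorem and the last display, $\{\rho^N\}$ is totally bounded in
$L^2([0,T]\times U^d)$. Pass to a subsequence with limit $\rho$.

For $G\in D(L)$ and $G_N$ as in \eqref{corrected},
\[
\ip{\rho^N_t}{G_N}=\ip{\rho_0}{G_N}+\int_0^t\ip{\phi(\rho^N_s)}{L_NG_N}\,ds.
\]
For every $t$, the right side converges to that of \eqref{weak}. So $\rho^N_t$
converges weakly for every $t$, and the limits form a version of $\rho$ that
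satisfies \eqref{weak}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BX} T. C. Brown and A. Xia, \emph{Stein's method and birth-death
processes}, Ann. Probab. \textbf{29} (2001), 1373--1403.

\bibitem{BR} T. Brox and H. Rost, \emph{Equilibrium fluctuations of stochastic
particle systems: the role of conserved quantities}, Ann. Probab. \textbf{12}
(1984), 742--759.

\bibitem{Cha} C.-C. Chang, \emph{Equilibrium fluctuations of gradient reversible
particle systems}, Probab. Theory Related Fields \textbf{100} (1994), 269--283.

\bibitem{CY} C.-C. Chang and H.-T. Yau, \emph{Fluctuations of one dimensional
Ginzburg-Landau models in nonequilibrium}, Comm. Math. Phys. \textbf{145}
(1992), 209--234.

\bibitem{Fag} A. Faggionato, \emph{Hydrodynamic limit of zero range processes
among random conductances on the supercritical percolation cluster},
arXiv:0810.0103.

\bibitem{GJ} P. Gon\c{c}alves and M. Jara, \emph{Scaling limits for gradient
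systems in random environment}, J. Stat. Phys. \textbf{131} (2008), 691--716.
Our references are to the arXiv version.

\bibitem{GJ2} P. Gon\c{c}alves and M. Jara, \emph{Density fluctuations for a
zero-range process on the percolation cluster}, arXiv:0806.0362.

\bibitem{GJS} P. Gon\c{c}alves, M. Jara and M. Simon, \emph{Second order
Boltzmann-Gibbs principle for polynomial functions and applications},
arXiv:1507.06076.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan,
\emph{Nonlinear diffusion limit for a system with nearest neighbor
interactions}, Comm. Math. Phys. \textbf{118} (1988), 31--59.

\bibitem{HS} J. Hermon and J. Salez, \emph{A version of Aldous' spectral-gap
conjecture for the zero range process}, arXiv:1808.00325.

\bibitem{HoS} R. A. Holley and D. W. Stroock, \emph{Generalized
Ornstein-Uhlenbeck processes and infinite particle branching Brownian motions},
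Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 741--788.

\bibitem{Jar} M. Jara, \emph{Hydrodynamic limit for a zero-range process in the
Sierpinski gasket}, arXiv:0805.0380.

\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting
Particle Systems}, Springer, 1999.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, \emph{Central limit theorem for
additive functionals of reversible Markov processes and applications to simple
exclusions}, Comm. Math. Phys. \textbf{104} (1986), 1--19.

\bibitem{MMM} D. Marahrens, A. Menegaki and C. Mouhot, \emph{A
consistency-stability approach to scaling limits of zero-range processes},
arXiv:2412.16714.

\bibitem{PR} A. Piatnitski and E. Remy, \emph{Homogenization of elliptic
difference operators}, SIAM J. Math. Anal. \textbf{33} (2001), 53--83.

\bibitem{Set} S. Sethuraman, \emph{Notes on hydrodynamic limits and related
topics}, arXiv:2608.20252.

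\bibitem{Ste} C. Stein, \emph{Approximate Computation of Expectations},
Institute of Mathematical Statistics, 1986.

\bibitem{Vaz} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical
Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
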